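\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\erfc}{\operatorname{erfc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\defeq}{\stackrel{\rm{def}}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Breathing patterns of moving solitons}
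\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A soliton of the cubic nonlinear Schr\"odinger equation with a small impurity
$q\delta_0$ ``breathes'': its amplitude oscillates much faster than its center
moves. Holmer and Zworski, and later Deift and Park, found the asymptotics of these
oscillations for even data, for which the soliton is at rest and the equation is
integrable. We prove the $t^{-1/2}$ breathing law for slowly moving solitons, with no
symmetry assumption, on the optimal range $1\ll t\ll q^{-2}$. For trapped solitons we
also describe the crossover at $t\sim q^{-2}$, which is new even in the symmetric
case. It is governed by an explicit effective coupling constant which changes sign at
a critical size of the orbit. On smaller orbits the breathing dies out like
$t^{-3/2}$, and on larger ones it stops decaying.
\end{abstract}

\maketitle

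\section{Introduction}

We consider the amplitude oscillations of a slow soliton of the equation
\begin{equation}\label{eq:nls}
i\partial_tu+\tfrac12\partial_x^2u+q\delta_0(x)u+u|u|^2=0\,,\qquad 0<|q|\ll1\,.
\end{equation}
The free solitons and the nonlinear ground states are
\begin{gather*}
\eta_y(x)=\mu e^{i\xi(x-a)}\sech(\mu(x-a))\,,\qquad y=(\mu,\xi,a)\,,\\
v_\lambda(x)=\lambda\sech(\lambda|x|+\tanh^{-1}(q/\lambda))\,,\qquad
\|v_\lambda\|_{L^2}^2=2(\lambda-q)\,.
\end{gather*}
We fix $K\ge1$ and take initial data
\begin{equation}\label{eq:data}
\begin{gathered}
u(x,0)=e^{i\xi_0(x-a_0)}\sech(x-a_0)+w_0(x)\,,\\
|a_0|\le K\,,\qquad|\xi_0|\le K|q|^{1/2}\,,\qquad\|w_0\|_{\cW}\le K|q|\,,
\end{gathered}
\end{equation}
where $\|f\|_{\cW}\defeq\int\la x\ra^2|f|+\int|f''|$ and $f''$ is allowed to be a
measure. The function $w_0$ need not be even or real. The asymptotics involve the number
\begin{equation}\label{eq:M}
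\begin{split}
M\defeq{}&\int_\RR\big(\tanh^2(x-a_0)\,w_0+\sech^2(x-a_0)\,\bar w_0\big)dx\\
&+2q\sech a_0\,(2\sech^2a_0-1)
\end{split}
\end{equation}
and the functions
\begin{gather}
\label{eq:G}
G_\beta(t)\defeq\frac{e^{-i\pi/4}}{\sqrt{2\pi t}}
+\frac\beta2\,e^{i\beta^2t/2}\erfc\big(-\beta e^{i\pi/4}\sqrt{t/2}\big)\,,\\
\nonumber
\cR(t)\defeq|q|t^{-3/2}+\min\big(|q|^{3/2},|q|^{5/4}t^{-1/2}\big)+|q|^{17/4}t\,.
\end{gather}
In \S\ref{s:profile} we construct profiles $\Phi_y=\eta_y+\cO_{H^1}(q)$, which do not
depend on the initial data. They are the moving counterparts of $v_\lambda$, and are
ground states when $\xi=a=0$. In the statements below the constants, including
$\theta>0$ and the upper bound for $|q|$, depend only on $K$.

\begin{theorem}\label{T:1}
Let $u$ be the solution of \eqref{eq:nls}, \eqref{eq:data}. For
$0\le t\le\theta q^{-2}$ there are $C^1$ functions $y(t)$, $\gamma(t)$, with
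$(y,\gamma)(0)=(1,\xi_0,a_0,0)+\cO(q)$, which satisfy
\begin{equation}\label{eq:ode}
\begin{gathered}
\mu=\tfrac12\|u\|_{L^2}^2\,,\qquad\dot a=\xi\,,\qquad\dot\xi=-q\sech^2a\tanh a\,,\\
\dot\gamma=\tfrac12(\mu^2+\xi^2)+q(1-a\tanh a)\sech^2a
\end{gathered}
\end{equation}
up to errors $\cO(q^2)$, and for which
\begin{equation}\label{eq:H1}
\|u(t)-e^{i\gamma}\Phi_y-w(t)\|_{H^1}\le C|q|^{5/4}\big(\log(2+t)+q^2t\big)^{1/2}\,,
\end{equation}
where $w$ is the linear wave \eqref{eq:w}. If $t\ge1$ and $|x-a(t)|\le K$, then
\begin{equation}\label{eq:main}
\begin{split}
u(x,t)={}&e^{i\gamma}\Phi_y(x)+A\tanh^2(x-a)-e^{2i\gamma}\bar A\sech^2(x-a)\\
&+\cO(\cR(t)+q^2)\,,
\end{split}
\end{equation}
where
\[
A=A(t)=\frac M{\sqrt{2\pi t}}\,e^{i(a(t)^2/2t-\pi/4)}\,.
\]
\end{theorem}

Since $\dot\gamma\approx1/2$, the height of the soliton,
$|u(a,t)|\approx|\Phi_y(a)|-\Re(e^{-i\gamma}A)$, oscillates with period close to
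$4\pi$. The error in \eqref{eq:main} is $o(|q|t^{-1/2})$ for $1\ll t\ll q^{-2}$. The
next theorem describes what happens later if the soliton stays near the impurity.

\begin{theorem}\label{T:2}
Suppose in addition that one of the following holds:
\begin{enumerate}
\item[(i)] $q>0$ and $\sech^2a_0-\xi_0^2/q\ge1/K$;
\item[(ii)] $a_0=\xi_0=0$ and $w_0$ is even.
\end{enumerate}
Put
\begin{equation}\label{eq:kappa}
\sigma\defeq(\sech^2a_0-\xi_0^2/q)^{1/2}\,,\qquad\kappa\defeq1-5\sigma+3\sigma^3\,.
\end{equation}
Then the conclusions of Theorem \ref{T:1} hold for $t\le\theta|q|^{-9/4}$, with
\[
A(t)=M\,G_{\kappa q}(t)
\]
and with the error $\cO(\cR(t))$ in \eqref{eq:main}.
\end{theorem}

At $t\sim q^{-2}$ we have $\cR\sim|q|^{9/4}$, while $M(G_{\kappa q}-G_0)$ has size $q^2$,
for instance for $u(x,0)=\sech x$. Hence neither the range $t\ll q^{-2}$ nor the term
$\cO(q^2)$ in Theorem \ref{T:1} can be improved. For even data the modulation
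parameters can be eliminated.

\begin{corollary}\label{C}
In case {\rm(ii)} there is $\lambda=q+\frac12\|u\|_{L^2}^2+\cO(q^2)$ such that, for
$1\le t\le\theta|q|^{-9/4}$,
\begin{gather*}
u(0,t)=e^{i\gamma}\Big(\sqrt{\lambda^2-q^2}-e^{i\gamma}\,\overline{MG_{-q}(t)}\Big)
+\cO(\cR(t))\,,\\
\gamma(t)=\gamma(0)+\lambda^2t/2+\cO(q^2t^{1/2}+|q|^{9/4}t)\,,
\end{gather*}
with $\gamma(0)=0$ if $w_0$ is real. In particular,
\begin{equation}\label{eq:mod}
|u(0,t)|=\sqrt{\lambda^2-q^2}-\Re\big(e^{-i\lambda^2t/2}MG_{-q}(t)\big)+\cO(\cR(t))\,.
\end{equation}
\end{corollary}

The rest of the introduction compares these statements with earlier work, explains the
constant $\kappa$, and outlines the proof.

\subsection{Motivation and earlier work}
Holmer and Zworski \cite{HZ} observed breathing numerically for a soliton oscillating in
the field of the impurity. As a first step towards explaining it they studied real and
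even data $v_1+\tilde w_0$, with $\tilde w_0=\cO(q)$ piecewise smooth and rapidly
decaying. They approximated $u$ in $H^1$, with the error $|q|^{3/2}+q^2t^2$, for
$t\ll|q|^{-1/2}$, and they proved that for $1\ll t\le C|q|^{-2/7}$
\begin{equation}\label{eq:HZ}
u(0,t)=e^{i\lambda^2t/2}\Big(\lambda-\sqrt{\frac2{\pi t}}\,
e^{i(\lambda^2t/2+\pi/4)}\int_0^\infty\tilde w_0\Big)+\cO(qt^{-3/2})\,.
\end{equation}
(We quote this as in \cite{DP}. The integral in \cite[(1.5)]{HZ} is over $\RR$, which is
too large by a factor of two.) Such data satisfy (ii) with
$M=\int_\RR\tilde w_0+\cO(q^2)$, and Corollary \ref{C} gives \eqref{eq:HZ} for
$t\le|q|^{-1/3}$. If $q>0$ and $\tilde w_0$ is neither even nor real, then (i) applies
with $\kappa=-1$.

The closest later result is that of Deift and Park \cite{DP}, see also \cite{LeLe}. For
even data \eqref{eq:nls} is an integrable problem on the half-line, and they analysed it
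by the Riemann--Hilbert method. For real even data they extended the $t^{-1/2}$ law to
$t\ll q^{-2}$, and they found the asymptotics of even solutions as $t\to\infty$. As they
point out, in the crossover region $t\sim q^{-2}$ their formul{\ae} determine $u$ only
up to $\cO(q^2)$, which is the size of the breathing there. Corollary \ref{C} fills that
gap.

For data which are not even that method is not available, and we know of no earlier
asymptotics of the breathing. The equations \eqref{eq:ode} are those of \cite{HZ1}, where
they are justified for times of order $|q|^{-1/2}\log(1/|q|)$ with a remainder larger than
the breathing term. Asymptotic stability without symmetry was studied for higher powers
in \cite{MMS}. For $q=0$ the $t^{-1/2}$ oscillations are classical \cite{SY}, \cite{KMS},
and asymptotic stability is proved in \cite{CP}, \cite{LL} and \cite{Li}.

We should also say what is not proved here. We do not reach all times without symmetry
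(for even data see Remark \ref{r:all}). Our assumption on $w_0$ is weaker than that of
\cite{HZ} but stronger than the assumption $w_0\in H^{1,1}$ of \cite{DP}. Finally, the
bound \eqref{eq:H1} is $o(q)$ on the whole time interval, but for real even data and
$t\le|q|^{-3/8}$ the $H^1$ bound of \cite{HZ} is smaller.

\subsection{Nonlinear aspects of the crossover}
The function $G_\beta(t)$ is the kernel of the linear propagator
$\exp(it(\frac12\partial_x^2+\beta\delta_0))$ evaluated at the origin. For $\beta^2t\gg1$,
\[
G_\beta(t)=\max(\beta,0)\,e^{i\beta^2t/2}+\frac{G_0(t)}{i\beta^2t}\,(1+o(1))\,.
\]
Thus Theorem \ref{T:2} says that long waves see the soliton and the impurity together as
one impurity of strength $\kappa q$. For a soliton at rest $\kappa=-1$. This agrees with
\cite[Lemma 5.1]{HZ}, by which the linearized operator has an eigenvalue near the
threshold when the potential is {\em repulsive}.

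In case (i) the center oscillates between $\pm a_{\max}$, where $\sigma=\sech a_{\max}$.
The polynomial \eqref{eq:kappa} has one zero in $(0,1]$, at $\sigma\approx0.205$, which
corresponds to $a_{\max}\approx2.27$. On smaller orbits $\kappa<0$, and after the
crossover $A$ decays like $t^{-3/2}$. On larger orbits $\kappa>0$, and $|A|$ levels off at
$\kappa q|M|$. The datum $\sech(x+3)$ of \cite[Fig.~2]{HZ} is of the second kind, with
$\kappa\approx0.51$ and $M\approx-0.19\,q$.

\subsection{Method of proof and organization of the paper}
We use the B\"acklund transformation of the free equation as a change of variables, writing
$u$ as a soliton added to a small field $p$. For $q=0$ this idea is due to
Mizumachi--Pelinovsky \cite{MP} and Koch--Tataru \cite{KT}, and \S\ref{s:pr} gives the
version we need. In \S\ref{s:flow} we find the equation for $p$ in closed form. It is an
$x$-space form of perturbation theory for scattering data \cite{Kaup}, \cite{DZ}.

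In \S\ref{s:npt} we subtract the part of $p$ which is bound to the soliton, in the spirit of
the refined profiles of \cite{CM}, and estimate the rest in $H^1$. The rest solves a free
Schr\"odinger equation with a localized source and a long range term caused by the
acceleration of the soliton. In \S\ref{s:rad} we remove that term for $|x|\ge|q|^{-1/4}$.
What remains is essentially a point interaction, and so, as in \cite{AT}, it reduces to an
Abel integral equation. Averaging over the orbit produces $\kappa$, which is computed in
Appendix \ref{s:app}.

\section{Preliminaries}\label{s:pr}

\subsection{Hamiltonian structure and notation}
We write $\eps=|q|$, $\la f,g\ra=\Re\int f\bar g$, and
\[
X(u)=\tfrac i2u''+i|u|^2u\,,\qquad
H_q(u)=\frac14\int(|u'|^2-|u|^4)\,dx-\frac q2|u(0)|^2\,.
\]
Then \eqref{eq:nls} reads $u_t=X(u)+iqu(0)\delta_0=-iH_q'(u)$. Its solutions belong to
$C(\RR;H^1)\cap C^1(\RR;H^{-1})$ and conserve $H_q$ and the $L^2$ norm, see
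\cite[\S2]{HZ}.

We fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,-1]$ and
$\chi(x)+\chi(-x)=1$. Thus $\chi'$ is even and has integral one. The size of $f$ near a
point $b$ is measured by
\[
[f]_b\defeq\sup_xe^{-|x-b|/10}|f(x)|\,.
\]
We use the Banach algebras $C_b(\RR)$, $H^1$, $\cW\subset H^1$, and
$Z\defeq\{f:f,f'\in e^{-|x|/2}L^\infty\}$. We also put
$\mathcal D\defeq\CC\delta_0+e^{-|x|/2}L^\infty$, and note that
$(1-\partial^2)^{-1}$ maps $\mathcal D$ to $Z\cap\cW$. All spaces are regarded as real, and
a map is {\em uniformly smooth} if each of its derivatives is bounded independently of $a$,
$\gamma$ and $q$.

\subsection{Adding a soliton}
Let $z=\mu+i\xi$, and suppose that $|z-1|$ and $\|p\|_{L^\infty}$ are small. The
Zakharov--Shabat system and its Riccati equation, for $m=\Psi_1/\Psi_2$, are
\begin{equation}\label{eq:ZS}
\Psi'=\begin{bmatrix}z/2&-p\\ \bar p&-z/2\end{bmatrix}\Psi\,,\qquad
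m'=zm-p-\bar pm^2\,.
\end{equation}
Here $m$ takes values in the Riemann sphere. We compute in the affine chart. The identities
we obtain are pointwise and algebraic, so they extend to $\infty$ by continuity.

Let $n$ and $\nu$ be the small solutions of
\begin{equation}\label{eq:n}
n=(z-\partial)^{-1}(p+\bar pn^2)\,,\qquad\nu=(z+\partial)^{-1}(\bar p+p\nu^2)\,.
\end{equation}
The kernels of $(z\mp\partial)^{-1}$ are bounded by $e^{-\mu|x|}$. By the contraction
principle $n$ and $\nu$ are smooth functions of $(p,z)$ in each of the four algebras above.
If a tilde marks the objects associated to a second function $\tilde p$, a Neumann series
gives
\begin{equation}\label{eq:nlip}
|n-\tilde n|+|\nu-\tilde\nu|\lesssim e^{-0.9|\cdot|}*|p-\tilde p|\,.
\end{equation}
For $a,\gamma\in\RR$ define $E$ by
\begin{equation}\label{eq:E}
(\log E)'=z-p\nu-\bar pn\,,\qquad\int\chi'(x-a)\log E\,dx=i\gamma\,,
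\end{equation}
and put
\begin{gather*}
\psi=(\psi_1,\psi_2)=(E+n,1+E\nu)\,,\qquad d=1-n\nu\,,\\
m=\frac{\psi_1}{\psi_2}\,,\qquad S=\frac{2m}{1+|m|^2}\,,\qquad T=\frac{|m|^2-1}{|m|^2+1}\,.
\end{gather*}
The solutions of \eqref{eq:ZS} which decay at $-\infty$ and at $+\infty$ are
$\alpha_-(1,\nu)$ and $\alpha_+(n,1)$, where $\alpha_-'/\alpha_-=z/2-p\nu$ and
$\alpha_+'/\alpha_+=\bar pn-z/2$. We can take $\alpha_-/\alpha_+=E$, and then their sum is
$\alpha_+\psi$. So $m$, $n$ and $1/\nu$ solve the Riccati equation. We define
\[
u=\cB(p,y,\gamma)\defeq\mu S-p\,.
\]
Then $\cB(0,y,0)=\eta_y$ and $\cB(e^{i\gamma}p,y,\gamma)=e^{i\gamma}\cB(p,y,0)$. Also,
$u(-x)$ and $\bar u$ are obtained by replacing $(p,z,a,\gamma)$ with
\begin{equation}\label{eq:sym}
(p(-x),\bar z,-a,\gamma)\qquad\text{and}\qquad(\bar p,\bar z,a,-\gamma)\,,
\end{equation}
since this turns $m$ into $1/\bar m(-x)$ and $\bar m$, respectively.

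\begin{lemma}\label{l:smooth}
Let $\cX$ be $C_b$, $H^1$ or, for bounded $a$, $\cW$. For $p$ small in $\cX$, $\cB$ is a
uniformly smooth map into $\cX$, and
\begin{equation}\label{eq:Blip}
|\cB(p,y,\gamma)-\cB(\tilde p,y,\gamma)|(x)\lesssim[p-\tilde p]_x\,.
\end{equation}
\end{lemma}

\begin{proof}
The value $S(x)$ is a smooth function of $(E,n,\nu)(x)$, with $E$ on the Riemann sphere. It
vanishes when $n=\nu=0$ and $E\in\{0,\infty\}$. By \eqref{eq:E},
$|E|^{\mp1}\lesssim e^{-0.9|x-a|}$ for $\pm(x-a)\ge0$, and the derivatives of $\log E$ in
$(p,y,\gamma)$ are $\cO(\la x-a\ra)$. The chain rule gives the smoothness. By
\eqref{eq:nlip},
$|\log E-\log\tilde E|(x)\lesssim e^{|x-a|/10}[p-\tilde p]_x$, and \eqref{eq:Blip} follows.
\end{proof}

\subsection{Mass and energy}
Let $p\in H^1$ and $\omega=u-p$. The Riccati equation gives $S'=i\xi S-T\omega$ and
$T'=\Re(\bar S\omega)$. As $u+p=\mu S$ and $|S|^2+T^2=1$, it follows that
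$|u|^2-|p|^2=\mu T'$ and
\begin{multline*}
|u'|^2-|u|^4-|p'|^2+|p|^4\\
=\mu\big(\xi^2T-\tfrac12\mu^2(T-\tfrac13T^3)+\xi\Im(\bar S\omega)-\tfrac12T|\omega|^2\big)'\,.
\end{multline*}
Since $T(\pm\infty)=\pm1$, we recover the classical trace formul{\ae}
\begin{equation}\label{eq:trace}
\|u\|_{L^2}^2=\|p\|_{L^2}^2+2\mu\,,\qquad
H_0(u)=H_0(p)+\tfrac12\mu\xi^2-\tfrac16\mu^3\,.
\end{equation}

\subsection{Linearization}
We denote a variation of $(p,z,a,\gamma)$ by $(h,\zeta,\hat a,\hat\gamma)$, and the
variations it produces by hats. From \eqref{eq:E},
\begin{equation}\label{eq:ag}
i\hat\gamma-z^\circ\hat a=\int\chi'(x-a)\frac{\hat E}E\,dx\,,\qquad
z^\circ\defeq z-\int\chi'(x-a)(p\nu+\bar pn)\,dx\,.
\end{equation}
At $p=0$, $z=1$, a variation of $p$ alone gives $\hat m=\hat n-m^2\hat\nu$, and hence
\begin{equation}\label{eq:Kaup}
\begin{gathered}
\mathcal K_{a,\gamma}h\defeq D_p\cB\,h=\phi''-2T\phi'+T^2\phi-S^2\bar\phi\,,\qquad
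\phi=(1-\partial^2)^{-1}h\,,\\
T=\tanh(x-a)\,,\qquad S=e^{i\gamma}\sech(x-a)\,.
\end{gathered}
\end{equation}
On plane waves this is Kaup's basis, recalled in \cite[\S4.1]{HZ}. On constants it gives the
breathing term of \eqref{eq:main}.

For $p\in H^1$ the differential $D\cB$ extends to a bounded map
$H^{-1}\times\CC\times\RR^2\to H^{-1}$, which depends continuously on the base point,
uniformly in $a$. Indeed, if $h\in H^{-1}$ then $\hat n,\hat\nu\in L^2$ by \eqref{eq:n}, and
$\hat E/E\in L^2+\la x-a\ra L^\infty$ by \eqref{eq:E}, so that $\hat S\in L^2$.

\begin{lemma}\label{l:rec}
Let $p\in H^1$, $f\in H^{-1}$ and $\zeta\in\CC$. Suppose that $\hat m\in L^2_{\rm loc}$ solves
\begin{equation}\label{eq:lin}
\hat m'=(2\bar um-\bar z)\hat m-\bar\zeta m+f+m^2\bar f\,,
\end{equation}
and that
\begin{equation}\label{eq:hdef}
h\defeq(\Re\zeta)S+2\mu\,\frac{\hat m-m^2\overline{\hat m}}{(1+|m|^2)^2}-f\in H^{-1}\,.
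\end{equation}
Then for a unique $(\hat a,\hat\gamma)$ the variation of $m$ produced by
$(h,\zeta,\hat a,\hat\gamma)$ is $\hat m$, and $D\cB(h,\zeta,\hat a,\hat\gamma)=f$.
\end{lemma}

\begin{proof}
The relation $u+p=2\mu m/(1+|m|^2)$ implies
\[
zm-p-\bar pm^2=-\bar zm+u+\bar um^2\,.
\]
Its linearization is \eqref{eq:hdef}. Thus \eqref{eq:lin} is equivalent to the
linearization of the Riccati equation \eqref{eq:ZS} in the direction $(h,\zeta)$. Two
solutions of that equation differ by a complex multiple of $E\partial_Em$. By \eqref{eq:ag},
each such multiple is produced by exactly one $(\hat a,\hat\gamma)$.
\end{proof}

\begin{proposition}\label{p:coord}
Let $\cX$ be $H^1$, $H^{-1}$ or, for bounded $a$, $\cW$. If $p$ is small in $H^1$ (in $\cW$
in the last case), then $D\cB:\cX\times\CC\times\RR^2\to\cX$ has a uniformly bounded inverse.
\end{proposition}

\begin{proof}
By continuity we can take $p=0$. For $\omega=\hat m/(1+|m|^2)$, \eqref{eq:lin} becomes
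\[
(\bar S\omega)'=\bar S\Big(\frac{f+m^2\bar f}{1+|m|^2}-\frac12\bar\zeta S\Big)\,.
\]
There is exactly one $\zeta$ for which the right hand side has integral zero. For this
$\zeta$, and only for it, there is a solution $\omega\in L^2$, and it is unique. It is
obtained by integrating from $\pm\infty$ when $\pm(x-a)>0$, so the solution operator has a
kernel $\cO(e^{-\mu|x-x'|})$ and gains a derivative. Hence $h\in\cX$ if $f\in\cX$, and Lemma
\ref{l:rec} gives a bounded right inverse. Every variation has $\omega\in L^2$, so $f=0$
forces $\omega$, $\zeta$, $h$, $\hat a$ and $\hat\gamma$ to vanish.
\end{proof}

Thus $(p,y,\gamma)$ are local coordinates on $H^1$ near the solitons. The differential of the
inverse map extends continuously to $H^{-1}$. Writing difference quotients as integrals of
this differential, we see that the coordinates of a solution of \eqref{eq:nls} are $C^1$ in
$t$, with $p\in C^1(H^{-1})$, and that the chain rule holds.

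\section{The flow in B\"acklund coordinates}\label{s:flow}

We apply $(D\cB)^{-1}$ separately to $X(u)$ and to $iqu(0)\delta_0$.

\subsection{The free case}
We recall the Darboux theorem for the cubic equation, see \cite{MS}, \cite{MP}. If $p$ is a
Schwartz solution of $p_t=X(p)$, then \eqref{eq:ZS} is compatible with
\[
\Psi_t=\frac i2\begin{bmatrix}z^2/2+|p|^2&-zp-p'\\ z\bar p-\bar p'&-z^2/2-|p|^2\end{bmatrix}\Psi\,,
\]
and for any nonzero common solution $\Psi$ the function $u=\mu S-p$ solves $u_t=X(u)$. The
matrix above is bounded in $x$, so this evolution preserves the solutions decaying at
$\mp\infty$. Computing $\partial_t\log(\alpha_-/\alpha_+)$ and using \eqref{eq:ag} we obtain
\begin{equation}\label{eq:free}
\begin{gathered}
D\cB(X(p),0,\hat a,\hat\gamma)=X(u)\,,\qquad
i\hat\gamma-z^\circ\hat a=\tfrac i2z^2+\Lambda_0\,,\\
\Lambda_0=\frac i2\int\chi'(x-a)\big(2|p|^2-(zp+p')\nu-(z\bar p-\bar p')n\big)dx\,.
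\end{gathered}
\end{equation}
By density this holds for all small $p\in H^1$. After an integration by parts, $\Lambda_0$
makes sense for $p\in C_b$.

\subsection{A point source}

\begin{lemma}\label{l:delta}
Let $c\in\CC$. Then $D\cB(h,\zeta,\hat a,\hat\gamma)=c\delta_0$, where
\begin{gather}
\label{eq:zeta}
\zeta=2\mu Ed\,\frac{c\bar\psi_1^2+\bar c\bar\psi_2^2}{|\psi|^4}\Big|_{x=0}\,,\qquad
h=-\sgn(x)\big(\zeta n/d-\overline{\zeta\nu/d}\big)+h_0\,,\\
\label{eq:h0}
h_0=-c\delta_0+1_{x>0}\Big(\frac{\bar\zeta}{\bar d\bar E}-\frac{\zeta n^2}{dE}\Big)
+1_{x<0}\Big(\frac{\zeta E}d-\frac{\bar\zeta\bar\nu^2\bar E}{\bar d}\Big)\,,\\
\label{eq:L1}
i\hat\gamma-z^\circ\hat a=\Lambda_1\defeq\int\chi'(x-a)
\Big(\frac{\hat m-\hat n}{m-n}+\frac{\nu\hat m+m\hat\nu}{1-m\nu}\Big)dx\,.
\end{gather}
Here $\hat n$, $\hat\nu$ are produced by $(h,\zeta)$, and $\hat m$ is given by \eqref{eq:mhat}.
\end{lemma}

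\begin{proof}
Let $l=n$ for $x>0$ and $l=1/\nu$ for $x<0$, and put
\begin{equation}\label{eq:mhat}
\hat m=\frac{\bar\zeta}{2\mu}\,\frac{(1+|m|^2)(1+m\bar l)}{\bar m-\bar l}\,.
\end{equation}
Any two solutions $m$, $l$ of the Riccati equation satisfy
\begin{gather*}
(m-l)'=(z-\bar p(m+l))(m-l)\,,\\
(1+m\bar l)'=2\mu m\bar l-(p\bar l+\bar pm)(1+m\bar l)\,.
\end{gather*}
Therefore, for $x\ne0$,
\[
\frac{\hat m'}{\hat m}=-\bar z-2\bar pm+\frac{2\mu|m|^2}{1+|m|^2}+\frac{2\mu m\bar l}{1+m\bar l}
=2\bar um-\bar z-\frac{\bar\zeta m}{\hat m}\,,
\]
which is \eqref{eq:lin}. Since $m-n=Ed/\psi_2$ and $1-m\nu=d/\psi_2$, the jump of $\hat m$
at $0$ is
\[
\frac{\bar\zeta}{2\mu}\,\frac{(1+|m|^2)^2\,\bar d}{(\bar m-\bar n)(1-\bar m\bar\nu)}
=\frac{\bar\zeta\,|\psi|^4}{2\mu\bar E\bar d\,\psi_2^2}\,.
\]
It equals $c+m^2\bar c$ exactly when $\zeta$ is as in \eqref{eq:zeta}. Substituting
\eqref{eq:mhat} in \eqref{eq:hdef} gives
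\[
h+c\delta_0=\frac{\bar\zeta}{\bar m-\bar l}-\frac{\zeta ml}{m-l}\,,
\]
which is the stated $h$. Now apply Lemma \ref{l:rec}. Formula \eqref{eq:L1} is \eqref{eq:ag}
for $E=(m-n)/(1-m\nu)$.
\end{proof}

\subsection{The equations of motion}
From now on $c=iq\,\cB(p,y,\gamma)(0)$. By \eqref{eq:free} and Lemma \ref{l:delta},
\eqref{eq:nls} becomes
\begin{equation}\label{eq:sys}
p_t=X(p)+h\,,\qquad\dot z=\zeta\,,\qquad
i\dot\gamma-z^\circ\dot a=\tfrac i2z^2+\Lambda_0+\Lambda_1\,.
\end{equation}
We write the last two equations as $\dot y=Y$ and $\dot\gamma=\Gamma$. The formul{\ae} for
$h$, $Y$ and $\Gamma$ make sense for all small $p\in C_b$.

\begin{lemma}\label{l:coef}
{\rm(a)} The maps $\zeta/q\in\CC$ and $h_0/q\in\mathcal D$ are uniformly smooth in
$(p,y,\gamma)$, $p\in C_b$, and Lipschitz in $p$ with respect to $[\,\cdot\,]_0$. Also,
$|\zeta|\lesssim\eps e^{-|a|/2}$.

{\rm(b)} We have $(Y,\Gamma)=(0,0,\xi,\frac12(\mu^2+\xi^2))+Q_0+qQ_1$, where the $Q_j$ are
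uniformly smooth and $Q_0$ vanishes to second order at $p=0$. If $p$ and $\tilde p$ are
$\cO(\eps)$ in $L^\infty$, then
\begin{equation}\label{eq:Ylip}
|Y-\tilde Y|+|\Gamma-\tilde\Gamma|\lesssim\eps\big([p-\tilde p]_0+[p-\tilde p]_a\big)\,.
\end{equation}

{\rm(c)} At $p=0$ we have $Y=(0,-q\mu^2\sech^2\mu a\,\tanh\mu a,\xi)$ and
\[
\Gamma=\tfrac12(\mu^2+\xi^2)+q\mu(1-\mu a\tanh\mu a)\sech^2\mu a\,.
\]
\end{lemma}

\begin{proof}
(a) By \eqref{eq:zeta}, the numbers $c$, $\zeta$ and $\zeta E(0)^{\pm1}$ are $q$ times smooth
functions of $\mu$ and $(E,n,\nu,p)(0)$, with $E(0)$ on the Riemann sphere. This gives the
bound on $\zeta$. It also shows that their derivatives in $\log E(0)$ are
$\cO(\eps e^{-0.9|a|})$, and so the proof of Lemma \ref{l:smooth} applies to them. In
\eqref{eq:h0} they are multiplied by smooth functions of $(n,\nu)(x)$ and by
$\exp(\mp\int_0^x(z-p\nu-\bar pn))$, $\pm x>0$, or by the conjugates. These factors do not
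depend on $a$, and \eqref{eq:nlip} gives the Lipschitz bound.

(b) The terms $\Lambda_0$ and $z^\circ-z$ are at least quadratic in $p$, $n$, $\nu$, and involve
only $|x-a|\le1$. On this interval $|m|\sim1$. The functions $\hat n$, $\hat\nu$ solve the
linearization of \eqref{eq:n}. Hence, by (a) and a Neumann series, $\hat m$, $\hat n$ and
$\hat\nu$ are there $q$ times uniformly smooth functions, which are Lipschitz with respect to
$[\,\cdot\,]_0+[\,\cdot\,]_a$.

(c) At $p=0$ we have $c=iq\mu S(0)$, $\zeta=iq\mu^2|S(0)|^2T(0)$, and
$(\hat E/E)'=\zeta$. At $x=0+$,
\[
\hat m=\frac{\bar\zeta(1+|m|^2)}{2\mu\bar m}\,,\qquad
\hat n=\frac{\bar\zeta}{2\mu\bar m}\,,\qquad
\hat\nu=\frac{\bar\zeta\bar m}{2\mu}-\bar c\,,
\]
so that $\hat E/E=\bar\zeta(1+|m|^2)/2\mu-m\bar c=iq\mu|S(0)|^2$ there. Thus
$\Lambda_1=iq\mu|S(0)|^2+\zeta a$, and we substitute this in \eqref{eq:sys}.
\end{proof}

We need one more explicit fact, which is proved in Appendix \ref{s:app}.

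\begin{lemma}\label{l:J}
Let $z=1$, $s=\sech a$, and let $p\equiv B$ be a small constant. Then
\begin{gather*}
\int h_0=iq\big(e^{i\gamma}s(1-2s^2)+\kappa_1(a)B+\kappa_2(a)e^{2i\gamma}\bar B\big)
+\cO(\eps|B|^2)\,,\\
\kappa_1(a)=1-8s^2+6s^4\,,\qquad\kappa_2(a)=6s^4-4s^2\,.
\end{gather*}
\end{lemma}

\section{Nonlinear perturbation theory}\label{s:npt}

\subsection{The profile $\Phi_y$}\label{s:profile}
Let $\mathcal Y=\{y:|\mu-1|\le C_0\eps,\ |\xi|\le C_0\eps^{1/2}\}$, where $C_0=C_0(K)$ is
large. We look for an almost invariant manifold of \eqref{eq:sys} of the form
$p=e^{i\gamma}P(y)$.

\begin{proposition}\label{p:P}
There is a smooth map $P:\mathcal Y\to Z$ with
$\|P\|_{Z\cap\cW}+\|\partial_yP\|_Z\lesssim\eps$ such that, with $h$, $Y$, $\Gamma$ evaluated
at $(P(y),y,0)$,
\begin{equation}\label{eq:R}
R\defeq i\Gamma P+Y\cdot\partial_yP-X(P)-h=\cO_Z(\eps^4)\,.
\end{equation}
Moreover, $\int P=2q\sech a\,(1-2\sech^2a)+\cO(\eps^{3/2})$.
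\end{proposition}

\begin{proof}
For small $f\in Z$ and $z$ near $1$ consider
\begin{equation}\label{eq:Peq}
\tfrac i2(1-\partial^2)P=i|P|^2P+h(P,y,0)-i\big(\Gamma(P,y,0)-\tfrac12\big)P-f\,.
\end{equation}
By Lemma \ref{l:coef}, $h/q$ is uniformly smooth from $Z$ to $\mathcal D$. The contraction
principle gives a uniformly smooth solution $\mathcal P(f,y)\in Z$. It is smooth in $q$ as
well and vanishes for $q=0$, $f=0$, so $\mathcal P(0,y)$ and all its derivatives are
$\cO(\eps)$. Put $f_0=0$ and
\[
P_j=\mathcal P(f_{j-1},y)\,,\qquad f_j=Y(P_j,y,0)\cdot\partial_yP_j\,,\qquad j\ge1\,.
\]
Write $\cO_*$ for bounds on $\mathcal Y$ which persist under any number of the derivatives
$\partial_\mu$, $\eps^{1/2}\partial_\xi$, $\partial_a$. The vector field $Y\cdot\partial_y$ is
a combination of these three. For $p=\cO_*(\eps)$ its coefficients and their first
derivatives in $p$ are $\cO_*(\eps^{1/2})$. By induction, $f_j-f_{j-1}$ and $P_{j+1}-P_j$ are
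$\cO_*(\eps^{1+j/2})$ in $Z$.

Take $P=P_6$, so that $R=f_6-f_5$. Since $P=P_1+\cO_*(\eps^{3/2})$, we have
$\partial_yP=\cO(\eps)$. Finally, \eqref{eq:Peq} shows that
$\frac i2(1-\partial^2)P=h_0(0,(1,0,a),0)+\cO_{\mathcal D}(\eps^{3/2})$. This gives the bound
in $\cW$ and, by Lemma \ref{l:J}, the value of $\int P$.
\end{proof}

We define
\[
\Phi_y\defeq\cB(P(y),y,0)\,.
\]
By Lemma \ref{l:smooth}, $\Phi_y-\eta_y$ and its first derivatives in $y$ are
$\cO_{H^1}(\eps)$. Let $\cE=H_q+\frac14\|\cdot\|_{L^2}^2$. Applying $D\cB$ to \eqref{eq:R} we
get
\begin{equation}\label{eq:Phi}
-i\cE'(\Phi_y)=i(\Gamma-\tfrac12)\Phi_y+Y\cdot\partial_y\Phi_y-D_p\cB\,R\,.
\end{equation}

\subsection{Decomposition of the solution}
By Proposition \ref{p:coord} and the inverse function theorem, $u(\cdot,0)$ has coordinates
with $\|p(0)\|_{\cW}\lesssim\eps$ and $(y,\gamma)(0)=(1,\xi_0,a_0,0)+\cO(\eps)$. We say that
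the soliton is {\em confined} if (i) or (ii) of Theorem \ref{T:2} holds. We work on an
interval $[0,t_*]$ to which the coordinates extend continuously, and assume that
\begin{equation}\label{eq:boot}
\sup_{[0,t_*]}\|p\|_{H^1}\le C_1\eps\,,\qquad
t_*\le\begin{cases}\theta\eps^{-9/4}&\text{in the confined case,}\\
\theta\eps^{-2}&\text{otherwise.}\end{cases}
\end{equation}
The first assumption is removed in \S\ref{s:proof}. Implicit constants may depend on $K$ and
$C_1$. We choose $\theta$ small after them, and then $\eps\le\theta$.

The conservation laws and \eqref{eq:trace} give
\begin{equation}\label{eq:cl}
\begin{gathered}
\mu=\tfrac12\|u\|_{L^2}^2+\cO(\eps^2)\,,\\
\xi^2-q\sech^2a=\xi_0^2-q\sech^2a_0+\cO(\eps^{3/2})\,.
\end{gathered}
\end{equation}
Hence $y(t)\in\mathcal Y$, and \eqref{eq:ode} follows from Lemma \ref{l:coef}. In case (i),
\eqref{eq:cl} shows that $a$ is bounded. In case (ii), \eqref{eq:sym} and the local uniqueness
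of coordinates show that $a=\xi=0$.

From now on $\tilde p=e^{i\gamma}P(y)$, and the {\em radiation} is
\[
r\defeq p-\tilde p\,.
\]
We claim that
\begin{equation}\label{eq:r0}
\|r(0)\|_{\cW}\le C(K)\eps\,,\qquad\int r(0)=M+\cO(\eps^{3/2})\,.
\end{equation}
Only the second statement needs proof. Up to $\cO_{\cW}(\eps^{3/2})$, $p(0)$ is the first
component of $(D\cB)^{-1}w_0$ at $p=0$, $z=1$, $a=a_0$, $\gamma=0$. At that point Lemma
\ref{l:delta} gives, for the source $c\delta_0$,
\[
\int h=-c+\zeta e^{-a_0}+\bar\zeta e^{a_0}=c\tanh^2a_0+\bar c\sech^2a_0\,,
\]
and the total variation of $h$ is $\cO(|c|)$ uniformly in $a_0\in\RR$. By translation and
superposition, the source $w_0$ gives the integral in \eqref{eq:M}. The other term of $M$ is
$-\int P$, up to $\cO(\eps^{3/2})$.

\subsection{The energy estimate}

\begin{proposition}\label{p:energy}
Let $\alpha=[r]_0+[r]_a$. For $t\le t_*$,
\[
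\big|\,\|r(t)\|_{H^1}^2-\|r(0)\|_{H^1}^2\big|
\lesssim\eps^{5/2}+\eps^{1/2}\int_0^t(\alpha^2+\eps^4)\,ds\,.
\]
\end{proposition}

\begin{proof}
Put $\varphi=e^{i(\gamma-t/2)}\Phi_y$ and $f=e^{-it/2}u-\varphi$. By Lemma \ref{l:smooth},
$\|f\|_{H^1}\lesssim\eps$ and $[f]_0+[f]_a\lesssim\alpha$. We have
$\partial_t(\varphi+f)=-i\cE'(\varphi+f)$ and, by \eqref{eq:Phi},
$\varphi_t=-i\cE'(\varphi)+\varrho$, where
\[
\varrho=e^{i(\gamma-t/2)}\big(i(\Gamma-\tilde\Gamma)\Phi_y+(Y-\tilde Y)\cdot\partial_y\Phi_y
+D_p\cB\,R\big)\,.
\]
The same identity shows that $\cE'(\varphi)=\cO_{H^1}(\eps^{1/2})$, and that
$|\cE'(\varphi)|\lesssim\eps^{1/2}e^{-|x-a|/2}+\eps^{3/2}$. Let
\[
\mathcal Q=\cE(\varphi+f)-\cE(\varphi)-\la\cE'(\varphi),f\ra\,.
\]
The first term is conserved, and both $\cE'(\varphi)$ and $f$ belong to
$C(H^1)\cap C^1(H^{-1})$. Therefore
\[
\dot{\mathcal Q}=-\la\cE''(\varphi)\varrho,f\ra
+\big\la\cE'(\varphi),\,i\big(\cE'(\varphi+f)-\cE'(\varphi)-\cE''(\varphi)f\big)\big\ra\,.
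\]
In $\varrho$ we use \eqref{eq:Ylip} and replace $\Phi_y$ by $\eta_y$, which is smooth and
localized at $a$, at the cost of $\cO_{H^1}(\eps^2\alpha)$. So the first term is
$\cO(\eps\alpha(\alpha+\eps^2)+\eps^5)$. The Taylor remainder in the second term is
$\cO((e^{-|x-a|/2}+\eps)|f|^2)$, so that term is $\cO(\eps^{1/2}\alpha^2+\eps^{9/2})$. Thus
$|\dot{\mathcal Q}|\lesssim\eps^{1/2}(\alpha^2+\eps^4)$.

It remains to show that $\mathcal Q=\frac14\|r\|_{H^1}^2+\cO(\eps^{5/2})$. We have
$e^{it/2}f=D_p\cB(\tilde p,y,\gamma)r+\cO_{H^1}(\eps^2)$. Hence, up to $\cO(\eps^{5/2})$,
$\mathcal Q$ is the first order Taylor remainder of $p\mapsto\cE(\cB(p,y,\gamma))$ at
$\tilde p$. By \eqref{eq:trace} this function equals
\[
\tfrac14\|p\|_{H^1}^2-\tfrac14\|p\|_{L^4}^4-\tfrac q2|\cB(p,y,\gamma)(0)|^2
\]
plus a function of $z$. The last two terms contribute $\cO(\eps^3)$ to the remainder.
\end{proof}

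\section{Asymptotic analysis of the radiation}\label{s:rad}

Throughout this section $U(t)=e^{it\partial^2/2}$, and
\begin{gather*}
L=\eps^{-1/4}\,,\qquad\rho(t)=t^{-1/2}+\eps\,,\qquad k(t)=t^{-1/2}\min(1,L^2/t)\,,\\
\|f\|_\sharp=\sup_x\la x/L\ra^{-2}|f(x)|\,,\qquad\|F\|_\flat=\int\la x/L\ra^2|F|\,.
\end{gather*}
Note that $[f]_0\lesssim\|f\|_\sharp$, and that
$\eps^{3/2}\rho+\eps^{9/4}\lesssim\cR$ for $t\ge1$. The symbol $*$ now denotes convolution on
$[0,t]$. Splitting the integrals at $t/2$ and using $\int_0^\infty k=4L$ gives
\begin{equation}\label{eq:conv}
\begin{gathered}
\rho*\rho\lesssim1+\eps^2t\,,\qquad t^{-1/2}*\rho\lesssim1+\eps t^{1/2}\,,\\
k*k\lesssim Lk\,,\qquad k*\rho\lesssim L\rho\,,\qquad k*t^{-1/2}\lesssim\min(1,Lt^{-1/2})\,.
\end{gathered}
\end{equation}

\subsection{Removing the long range term}
Subtracting \eqref{eq:R} from \eqref{eq:sys} we find
\begin{equation}\label{eq:r}
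\begin{gathered}
r_t=\tfrac i2r''-\sgn(x)\mathcal Ar+(h_0-\tilde h_0)+\cO_{L^1}(\eps^2\|r\|_{L^\infty}+\eps^4)\,,\\
\mathcal A\defeq\dot z(z-\partial)^{-1}-\dot{\bar z}(\bar z+\partial)^{-1}\,.
\end{gathered}
\end{equation}
The remainder consists of $e^{i\gamma}R$ and terms of two kinds. The first are the differences
between the values at $p$ and at $\tilde p$ of the cubic expressions $|p|^2p$,
$n/d-(z-\partial)^{-1}p$ and $\nu/d-(z+\partial)^{-1}\bar p$. They are estimated by
\eqref{eq:n}, \eqref{eq:nlip} and $\|p\|_{L^2}+\|\tilde p\|_{L^2}\lesssim\eps$. The second are
products of $Y-\tilde Y$ or $\Gamma-\tilde\Gamma$ with $P$, $\partial_yP$, $\tilde n/\tilde d$
or $\tilde\nu/\tilde d$, which are $\cO_{L^1}(\eps)$. They are estimated by \eqref{eq:Ylip}.

The term $\sgn(x)\mathcal Ar$ does not decay in $x$, but $\mathcal A$ is a logarithmic
derivative in $t$. Fix $z_*=1+\cO(\eps^{1/2})$, let $\chi_\pm(x)=\chi(\pm x/L)$, and put
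\[
\Theta=\frac{z-\partial}{\bar z+\partial}\,\frac{\bar z_*+\partial}{z_*-\partial}\,,\qquad
W=\chi_+\Theta+\chi_-\Theta^{-1}\,,\qquad g=Wr\,.
\]
Then $\dot\Theta=\mathcal A\Theta$. The operators $\Theta^{\pm1}-1$ and
$\partial(\Theta^{\pm1}-1)$ are convolutions with elements of $\mathcal D$ of norm
$\cO(|z-z_*|)=\cO(\eps^{1/2})$. Hence $W-1=\cO(\eps^{1/2})$ on $L^1$, $L^2$, $L^\infty$, $H^1$,
$\cW$, and for the norms $\|\cdot\|_\sharp$ and $\|\cdot\|_\flat$. In particular,
\eqref{eq:r0} holds for $g(0)$ as well.

\begin{lemma}\label{l:g}
We have $g_t=\frac i2g''+F+F_1$, where
$\|F_1\|_{L^1}\lesssim\eps^2\|r\|_{L^\infty}+\eps^4$. For any $B\in\CC$, with
$N=\|r-B\|_\sharp$ and $j=\int F$,
\begin{gather}
\label{eq:F}
\|F\|_\flat\lesssim(\eps+b)|B|+\eps^{1/2}N\,,\qquad
b\defeq L|\dot z|+L^{-1}|z-z_*|\lesssim\eps^{3/4}\,,\\
\label{eq:j}
\big|j-iq\big(\kappa_1(a)B+\kappa_2(a)e^{2i\gamma}\bar B\big)\big|
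\lesssim\eps^{5/4}|B|+\eps^{3/4}N\,.
\end{gather}
\end{lemma}

\begin{proof}
Let $F_1$ be $W$ applied to the remainder in \eqref{eq:r}, and let
$r_1=(\Theta-\Theta^{-1})r$. Then
\[
F=2(\chi_+\Theta1_{x<0}-\chi_-\Theta^{-1}1_{x>0})\mathcal Ar
-\tfrac i2(\chi_+''r_1+2\chi_+'r_1')+W(h_0-\tilde h_0)\,.
\]

The first term is $\cO(|\dot z|(|B|+N))$ on $[-L,L]$ and decays exponentially outside, so its
norm is $\cO(L|\dot z|(|B|+N))$. Replacing $\Theta$ by $1$ changes it by
$\cO(\eps^{5/4}(|B|+N))$, and then replacing $r$ by $B$ changes it by $\cO(\eps^{3/4}N)$. What
is left is an odd function, and does not contribute to $j$.

In the second term, $r_1$ is the sum of a constant $\cO(|z-z_*||B|)$ and a function $r_2$ with
$\|r_2\|_\sharp+\|r_2'\|_\sharp\lesssim\eps^{1/2}N$. This gives the bound \eqref{eq:F} for it.
Its integral is $\frac i2\int\chi_+''r_2=\cO(\eps^{3/4}N)$.

The third term has norm $\cO(\eps(|B|+N))$ by Lemma \ref{l:coef}(a). In its integral we can
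drop $W$, with the error $\cO(\eps^{3/2}(|B|+N))$. We can then replace $r$ by the constant
$r|_{x=0}$, with the error $\cO(\eps N)$. This constant is $\cO(\eps)$ and equals $B+\cO(N)$.
Since $h_0/q$ is uniformly smooth, $\tilde p=\cO(\eps)$ and $z=1+\cO(\eps^{1/2})$, Lemma
\ref{l:J} gives \eqref{eq:j}.
\end{proof}

\subsection{Averaging}
The Laplace transform of $G_\beta$ is $(\sqrt{2is}-i\beta)^{-1}$. Consequently, for
$M_*\in\CC$ and locally integrable $J$,
\begin{equation}\label{eq:abel}
B=M_*G_0+G_0*(i\beta B+J)\quad\Longrightarrow\quad B=M_*G_\beta+G_\beta*J\,.
\end{equation}
The function $\erfc$ is bounded on $e^{i\pi/4}\RR$, and
$G_\beta'=G_0'+\frac i2\beta^2G_\beta$. So $|G_\beta|\lesssim\rho$ and
$|G_\beta'|\lesssim\rho^3$ when $|\beta|\lesssim\eps$.

\begin{lemma}\label{l:osc}
Let $|\beta|\lesssim\eps$ and $B=M_*G_\beta+G_\beta*J$. Suppose that $|\omega|\lesssim1$ and that
$|\int_I\omega|\lesssim L^2$ for all intervals $I$. Then for $t\le\eps^{-9/4}$,
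\[
|G_\beta*(\omega B)|+|G_\beta*(\omega\bar B)|\lesssim L\big(|M_*|\rho+\rho*|J|\big)\,.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem and a translation of $\omega$, it suffices to show that
\[
\Big|\int_0^tG_\beta(t-s)\,\omega(s)\,G_\beta(s)\,ds\Big|\lesssim L\rho(t)\,,
\]
and the same with the last factor conjugated. For $t\le4L^2$ the left hand side is $\cO(1)$,
which is enough. For larger $t$, the two end intervals of length $L^2$ contribute
$\cO(L\rho(t))$. On the rest we integrate by parts, using a primitive of $\omega$, and obtain
the bound $L^2\rho(t)\big(\rho(L^2)+\int_{L^2}^t\rho^3\big)\lesssim L\rho(t)$.
\end{proof}

\begin{lemma}\label{l:av}
In the confined case, each of the functions $\kappa_1(a)-\kappa$ and
$\kappa_2(a)e^{2i\gamma}$ on $[0,t_*]$ has the form $\omega+\cO(\eps^{1/2})$, with $\omega$ as
in Lemma \ref{l:osc}.
\end{lemma}

\begin{proof}
It suffices to show that their integrals over any interval $I$ are
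$\cO(\eps^{-1/2}+\eps^{1/2}|I|)$. We then extend the functions by zero and subtract their
means over consecutive intervals of length $1/\eps$.

For the second function the bound follows from
$\frac d{dt}(\kappa_2e^{2i\gamma})=i\kappa_2e^{2i\gamma}+\cO(\eps^{1/2})$. In case (ii) the
first function vanishes. In case (i), the pair $(a,\xi/\sqrt q)$, as a function of
$\sqrt q\,t$, solves the system \eqref{eq:newton} up to $\cO(\eps)$. By Gronwall's inequality it
stays, for one period, within $\cO(\eps)$ of the exact orbit through any of its points. By
\eqref{eq:cl} that orbit has the parameter $\sigma+\cO(\eps^{1/2})$. So by \eqref{eq:mean} the
mean of $\kappa_1(a)$ over this period is $\kappa+\cO(\eps^{1/2})$. Now divide $I$ into such
periods and a remainder of length $\cO(\eps^{-1/2})$.
\end{proof}

\subsection{The radiation at the impurity}
Take $z_*=1$, and define
\[
M_*=\int g(0)\,,\qquad B=M_*G_0+G_0*j\,,\qquad N(t)=\|r(t)-B(t)\|_\sharp\,.
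\]

\begin{proposition}\label{p:imp}
For $0<t\le t_*$,
\begin{equation}\label{eq:three}
|B|\lesssim\eps\rho\,,\qquad N\lesssim\eps k+\eps^{3/2}\rho\,,\qquad
\|r\|_{L^\infty}\lesssim\eps t^{-1/2}+\eps^{13/8}\,.
\end{equation}
In the confined case, $[r-MG_{\kappa q}]_0\lesssim\cR$ for $1\le t\le t_*$.
\end{proposition}

\begin{proof}
Let $X_1$, $X_2$, $X_3$ be the best constants in the three inequalities. They are finite
because $j$ and $r$ are bounded. Lemma \ref{l:g} gives
\begin{gather}
\label{eq:Fb}
\|F\|_\flat\lesssim X_1\eps^{7/4}\rho+X_2(\eps^{3/2}k+\eps^2\rho)\,,\\
\label{eq:F1}
t^{-1/2}*\|F_1\|_{L^1}\lesssim(1+X_3)(\eps^3+\eps^{29/8}t^{1/2})
\lesssim\theta^{1/2}(1+X_3)\eps^{5/2}\,.
\end{gather}
The kernel of $U(t)$ is $G_0(t)e^{i(x-x')^2/2t}$, and it differs from $G_0(t)$ by
$\cO(k(t)\la x/L\ra^2\la x'/L\ra^2)$. Duhamel's formula and $W=1+\cO(\eps^{1/2})$ therefore give
\begin{gather}
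\label{eq:N}
N\lesssim\eps k+\eps^{1/2}(|B|+N)+k*\|F\|_\flat+t^{-1/2}*\|F_1\|_{L^1}\,,\\
\nonumber
\|r\|_{L^\infty}\lesssim\eps t^{-1/2}+t^{-1/2}*(\|F\|_\flat+\|F_1\|_{L^1})\,.
\end{gather}
By \eqref{eq:conv} and $\eps t^{1/2}\le\eps^{-1/8}$, these imply
\[
X_2\lesssim1+X_1+\eps^{1/4}X_2+\theta^{1/2}X_3\,,\qquad
X_3\lesssim1+X_1+X_2+\theta^{1/2}X_3\,.
\]
Hence $X_2+X_3\lesssim1+X_1$, and \eqref{eq:j} becomes
\begin{equation}\label{eq:j1}
\begin{gathered}
j=iq(\kappa_1B+\kappa_2e^{2i\gamma}\bar B)+j_1\,,\\
|j_1|\lesssim(1+X_1)(\eps^{7/4}k+\eps^{9/4}\rho)\,.
\end{gathered}
\end{equation}
If $t_*\le\theta\eps^{-2}$, then
\[
|B-M_*G_0|\lesssim(1+X_1)(\eps^2+\eps^{3/2}t^{-1/2})\lesssim\theta^{1/2}(1+X_1)\eps\rho\,,
\]
and $X_1\lesssim1$ follows.

In the confined case we use \eqref{eq:abel} with $\beta=\kappa q$ and $J=j-i\kappa qB$. By
Lemma \ref{l:av}, $J=iq(\omega_1B+\omega_2\bar B)+j_2$, where $\omega_1$, $\omega_2$ are as in
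Lemma \ref{l:osc} and $j_2$ obeys the same bound as $j_1$. Thus
\begin{equation}\label{eq:BG}
\begin{split}
|B-M_*G_{\kappa q}|&\lesssim\eps L\big(\eps\rho+\rho*(\eps|B|+|j_2|)\big)+\rho*|j_2|\\
&\lesssim(1+X_1)\big(\eps^{3/2}\rho+\eps^{9/4}(1+\eps^2t)\big)\,.
\end{split}
\end{equation}
The right hand side is $\cO((1+X_1)(\eps^{1/4}+\theta)\eps\rho)$, so again $X_1\lesssim1$. This
proves \eqref{eq:three}.

For the last statement, the term $\eps k$ in \eqref{eq:N} comes from $U(t)g(0)-M_*G_0$, which
is also $\cO(\eps t^{-3/2}\la x\ra^2)$. By \eqref{eq:Fb} and \eqref{eq:F1} the other terms are
$\cO(\eps^{3/2}\rho+\eps^{3/2}k*t^{-1/2})=\cO(\cR)$. So $[r-B]_0\lesssim\cR$. We conclude with
\eqref{eq:BG} and $M_*=M+\cO(\eps^{3/2})$.
\end{proof}

\subsection{The radiation at the soliton}
A soliton which is not confined can travel far from the impurity. To follow it we use the
freedom in the choice of $z_*$.

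\begin{proposition}\label{p:sol}
For $1\le t\le\min(t_*,\theta\eps^{-2})$ and $a=a(t)$,
\[
[r(t)-Me^{ia^2/2t}G_0(t)]_a\lesssim\cR(t)+\eps^2\,.
\]
\end{proposition}

\begin{proof}
Fix $t$ and take $z_*=z(t)$, so that $g(t)=r(t)$. We apply Lemma \ref{l:g} to this $g$, with
the functions $B(s)$ and $N(s)$ of Proposition \ref{p:imp}.

We have $|(x-x')^2-a^2|\lesssim\la a\ra\la x-a\ra^2\la x'\ra^2$ and
$\la a\ra\lesssim1+\eps^{1/2}t$. So \eqref{eq:r0} gives
\[
[U(t)g(0)-Me^{ia^2/2t}G_0(t)]_a\lesssim\eps t^{-3/2}+\eps^{3/2}t^{-1/2}\,.
\]
Next, $|(x-x')^2-x^2|\lesssim L(L+|a|)\la x-a\ra\la x'/L\ra^2$, and hence
\begin{gather*}
[U(t-s)F(s)]_a\lesssim(t-s)^{-1/2}\big(|j(s)|+\vartheta(s)\|F(s)\|_\flat\big)\,,\\
\vartheta(s)\defeq\min\Big(1,\frac{L(L+|a|)}{t-s}\Big)\,.
\end{gather*}
By \eqref{eq:j}, \eqref{eq:three} and \eqref{eq:conv},
\[
t^{-1/2}*\big(|j|+\eps|B|+\eps^{1/2}N+\|F_1\|_{L^1}\big)
\lesssim\eps^2+\eps^{3/2}\min(1,Lt^{-1/2})\,.
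\]
In view of \eqref{eq:F}, it remains to estimate $\int_0^t(t-s)^{-1/2}\vartheta b|B|\,ds$.

If $|a|\le L$, this integral is $\cO(\eps^{3/4}k*|B|)=\cO(\eps^{3/2}\rho)$. If $|a|>L$, we claim
that $\vartheta b\lesssim\eps$, so that the integral is $\cO(\eps^2)$. Let $c_0$ be a small
constant. For $t-s\ge c_0|a|\eps^{-1/2}$ we have $\vartheta\lesssim\eps^{1/4}$ and
$b\lesssim\eps^{3/4}$. For the remaining $s$ we have $|a(s)|\ge|a|/2$, because
$|\dot a|\lesssim\eps^{1/2}$. Lemma \ref{l:coef}(a) then gives
$|\dot z|\lesssim\eps e^{-|a|/4}$ on $[s,t]$, and
$b\lesssim\eps^{3/4}|a|e^{-|a|/4}\lesssim\eps$.
\end{proof}

\subsection{Proofs of the main results}\label{s:proof}

\begin{proof}[Proof of Theorems \ref{T:1} and \ref{T:2}]
Put $\ell(t)=\log(2+t)+\eps^2t$, so that $\ell\lesssim\eps^{-1/4}$. In the confined case
$[\,\cdot\,]_a$ and $[\,\cdot\,]_0$ are equivalent. Hence in all cases \eqref{eq:boot} and
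Propositions \ref{p:imp} and \ref{p:sol} give $\alpha(t)\lesssim\eps\rho(1+t)$. By Proposition
\ref{p:energy},
\begin{equation}\label{eq:cons}
\|r(t)\|_{H^1}^2=\|r(0)\|_{H^1}^2+\cO(\eps^{5/2}\ell(t))\,.
\end{equation}
For small $\eps$ it follows that $\|p\|_{H^1}\le C_2\eps$ on $[0,t_*]$, with $C_2$ independent
of $C_1$. We take $C_1=2C_2$. By Proposition \ref{p:coord} and continuity, \eqref{eq:boot} then
holds with $t_*$ equal to the upper bound stated there.

For a constant $A=\cO(\eps\rho)$ and $t\ge1$, Lemma \ref{l:smooth} gives
\[
u=\cB(\tilde p+r,y,\gamma)=e^{i\gamma}\Phi_y+\mathcal K_{a,\gamma}A
+\cO\big([r-A]_x+\eps^{3/2}\rho\big)\,.
\]
By \eqref{eq:Kaup}, Proposition \ref{p:sol} now gives \eqref{eq:main} as stated in Theorem
\ref{T:1}, and Proposition \ref{p:imp} gives it as stated in Theorem \ref{T:2}.

It remains to prove \eqref{eq:H1}, where
\begin{equation}\label{eq:w}
w(t)\defeq\mathcal K_{a(t),\gamma(t)}U(t)r(0)\,.
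\end{equation}
Take $z_*=1$ and $g^0(t)=U(t)g(0)$. Since
$u-e^{i\gamma}\Phi_y=\mathcal K_{a,\gamma}r+\cO_{H^1}(\eps^{3/2})$ and
$g=r+\cO_{H^1}(\eps^{3/2})$, it suffices to estimate
\[
\|g-g^0\|_{H^1}^2=\|g\|_{H^1}^2-\|g(0)\|_{H^1}^2
-2\int_0^t\big\la F+F_1,U(s)(1-\partial^2)g(0)\big\ra ds\,.
\]
This identity is Duhamel's formula tested against $(1-\partial^2)g^0$, and is justified by
mollifying the latter. The difference of the norms is $\cO(\eps^{5/2}\ell)$ by \eqref{eq:cons}.
From \eqref{eq:three}, and Lemma \ref{l:g} with $B=0$,
\begin{equation}\label{eq:last}
\|r\|_\sharp\lesssim\eps\rho(1+t)\,,\qquad
\|F\|_\flat+\|F_1\|_{L^1}\lesssim\eps^{3/2}\rho(1+t)\,.
\end{equation}
Also, $\|U(s)(1-\partial^2)g(0)\|_{L^\infty}\lesssim\eps s^{-1/2}$ by \eqref{eq:r0}. So the
integral is $\cO(\eps^{5/2}\ell)$ too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We know that $a=\xi=0$, and \eqref{eq:sym} shows that $\gamma(0)=0$ for real data.

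Let $y=(\mu,0,0)$, $\gamma=0$, and let $p$ be any small real even function. Then $n$, $\nu$
and $E$ are real, $\psi_1(0)=\psi_2(0)$, and $c$ is imaginary. Hence $\zeta=0$ and
$h=-c\delta_0$. Moreover $\Lambda_0$ and $\Lambda_1$ are imaginary, so $Y=0$. It follows that at
such $y$ the iteration in Proposition \ref{p:P} gives a real even $P=P_1$, with $R=0$. By
\eqref{eq:Phi}, $\Phi_y$ is a real even solution of $H_q'(\Phi)+\Gamma\Phi=0$ close to $\sech$.
Therefore $\Phi_{y(t)}=v_{\lambda(t)}$, where $\lambda(t)^2=2\tilde\Gamma$.

By \eqref{eq:three} and \eqref{eq:last},
\[
\Big|\frac d{dt}\|g\|_{L^2}^2\Big|
\lesssim\|F\|_\flat\|r\|_\sharp+\|F_1\|_{L^1}\|r\|_{L^\infty}\lesssim\eps^{5/2}\rho(1+t)^2\,,
\]
so $\|r(t)\|_{L^2}^2=\|r(0)\|_{L^2}^2+\cO(\eps^{9/4})$. On the other hand, \eqref{eq:trace}
gives
\[
\|u\|_{L^2}^2=\|\Phi_y\|_{L^2}^2+\|r\|_{L^2}^2+2\la\tilde p,r\ra
=2(\lambda(t)-q)+\|r\|_{L^2}^2+\cO(\eps^2\rho)\,.
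\]
Hence $\lambda(t)=\lambda+\cO(\eps^2\rho+\eps^{9/4})$, where
$\lambda\defeq q+\frac12(\|u\|_{L^2}^2-\|r(0)\|_{L^2}^2)$. By \eqref{eq:Ylip},
$\dot\gamma=\lambda(t)^2/2+\cO(\eps^2\rho)$, which gives the formula for $\gamma$. The formula
for $u(0,t)$ is Theorem \ref{T:2} at $x=0$, since $v_\lambda(0)=\sqrt{\lambda^2-q^2}$. Finally,
$|A|^2$ and $|A|\,|\gamma-\lambda^2t/2|$ are $\cO(\cR)$, and \eqref{eq:mod} follows.
\end{proof}

\begin{remark}\label{r:all}
For even data and $q>0$, \cite[Theorem 1]{DP} gives a constant $\lambda_\infty$ such that
$|u(0,t)|=v_{\lambda_\infty}(0)+\cO(q^{1/2}t^{-s})$ for all $t\ge1$ and any fixed
$s\in(\frac12,\frac34)$. At $t=q^{-15/7}$ this error, with $s$ close to $\frac34$, is
$\cO(q^{21/10})$, and so are $\cR(t)$ and $MG_{-q}(t)$. The two results therefore overlap.
Together they show that \eqref{eq:mod} holds for {\em all} $t\ge q^{-2}$ with the error
$\cO(q^{21/10})$.
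\end{remark}

\appendix

\section{The effective coupling constant}\label{s:app}

\subsection{Proof of Lemma \ref{l:J}}
By gauge covariance we can take $\gamma=0$. The uniformity of the remainder follows from Lemma
\ref{l:coef}(a), so we compute modulo $|B|^2$. Put $E_0=e^{-a}$ and $\tau=-\tanh a$, so that
$sE_0^{\pm1}=1\pm\tau$. Then $n=B$, $\nu=\bar B$, $d=1$, $E=E_0e^x$, and by \eqref{eq:h0} and
\eqref{eq:Kaup},
\[
\int h_0=-c+\zeta E_0+\bar\zeta/E_0\,,\qquad c=iq(s+\tau^2B-s^2\bar B)\,.
\]
At $x=0$ we have $\psi=(E_0+B,1+E_0\bar B)$, and hence
\begin{gather*}
|\psi|^2=(1+E_0^2)(1+2s\Re B)\,,\qquad T=\tau(1-2s\Re B)\,,\\
c\bar\psi_1^2+\bar c\bar\psi_2^2=iq\big(2T\bar\psi_1\bar\psi_2-E_0^2B+\bar B\big)\,.
\end{gather*}
Substitution in \eqref{eq:zeta} gives
\[
\zeta=iqs^2\Big(\tau+\big((\tau-\tfrac12)E_0-3s\tau\big)B
+\big((\tau+\tfrac12)/E_0-3s\tau\big)\bar B\Big)\,.
\]
Therefore
\[
\zeta E_0+\bar\zeta/E_0
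=iq\big(2s\tau^2+(3\tau^2-1-6s^2\tau^2)B+s^2(1-6\tau^2)\bar B\big)\,.
\]
Subtracting $c$ and using $\tau^2=1-s^2$ proves the lemma.\qed

\subsection{The mean over a classical orbit}
For the system
\begin{equation}\label{eq:newton}
\dot a=\xi\,,\qquad\dot\xi=-\sech^2a\tanh a
\end{equation}
the quantity $\sigma^2=\sech^2a-\xi^2$ is conserved, and
$\frac{d^2}{dt^2}\sinh a=-\sigma^2\sinh a$. If $0<\sigma\le1$ the orbit has period
$2\pi/\sigma$, and after a shift of time
\[
\cosh^2a=1+(\sigma^{-2}-1)\sin^2\sigma t\,.
\]
For $\alpha>0$ and $\beta\ge0$, the mean of $(\alpha+\beta\sin^2t)^{-1}$ is
$(\alpha(\alpha+\beta))^{-1/2}$. This formula and its derivative in $\alpha$, at $\alpha=1$ and
$\beta=\sigma^{-2}-1$, show that $\sech^2a$ and $\sech^4a$ have the means $\sigma$ and
$\frac12(\sigma+\sigma^3)$. Hence
\begin{equation}\label{eq:mean}
\frac\sigma{2\pi}\int_0^{2\pi/\sigma}\kappa_1(a(t))\,dt
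=1-8\sigma+3(\sigma+\sigma^3)=1-5\sigma+3\sigma^3\,.
\end{equation}

\end{document}
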